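\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\calE}{\mathcal{E}}

\title[List-chromatic and coloring numbers under diamond]
{The list-chromatic number and the coloring number under diamond: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coloring number; Diamond principle; List-chromatic number;
Singular compactness}
\subjclass[2020]{03E05, 05C15, 05C63}

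\begin{document}

\begin{abstract}
Usuba proved that if diamond holds on all stationary sets, then an infinite
coloring number always equals the list-chromatic number.
We give a short self-contained proof.
At regular cardinals, one list assignment, read off from the diamond sequence,
is enough. At singular cardinals, it is enough to close under one set mapping.
\end{abstract}

\maketitle

\section{Introduction}

All graphs below are simple and undirected. We use the same letter for a graph
$X$ and its vertex set, and regard each subset of $X$ as an induced subgraph.
The set of neighbors of a vertex $x$ is written $\calE^x$.

\begin{define}
Let $X$ be a graph and $\la$ a cardinal, possibly finite.
\begin{enumerate}
\item A function on $X$ is a \emph{good coloring} if it takes different values
at adjacent vertices.
\item A \emph{$\la$-assignment} $F$ attaches to each vertex $x$ a set $F(x)$ of
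size $\la$, the \emph{list} of $x$.
\item The \emph{list-chromatic number} $\List(X)$ is the least $\la$ for which
each $\la$-assignment $F$ admits a good coloring $f\in\prod_{x\in X}F(x)$.
\item The \emph{coloring number} $\col(X)$ is the least $\la$ for which $X$ can
be well-ordered so that each vertex has fewer than $\la$ earlier neighbors.
\end{enumerate}
\end{define}

Neither number increases on passing to a subgraph, and
$\List(X)\le\col(X)\le\size{X}$, the first inequality by greedy coloring.
The coloring number goes back to Erd\H{o}s--Hajnal \cite{EH}, and list colorings
to Vizing \cite{Vizing} and Erd\H{o}s--Rubin--Taylor \cite{ERT}.
For list colorings of infinite graphs see Komj\'ath \cite{Komjath}, and for later
developments see Garti \cite{Garti} and Hayashi \cite{Hayashi}.

Komj\'ath \cite{Komjath} forced the two numbers to agree on all graphs of
infinite coloring number. Usuba then derived this agreement from diamond.
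Our purpose is to simplify the proof of his theorem.

\begin{thm}[Usuba {\cite[Theorem 1.2]{Usuba}}]\label{main}
Assume $\diamondsuit(S)$ for all stationary subsets $S$ of all regular
uncountable cardinals. Then $\List(X)=\col(X)$ whenever $X$ is a graph of
infinite coloring number.
\end{thm}

As in \cite{Usuba}, we consider a counterexample of least size and apply diamond
on a stationary set of its initial segments. There are two simplifications.

The first is at regular cardinals. There, certain vertices use diamond to guess
the colors of their neighbors, and the difficulty is that these neighbors may be
guessing too. Usuba handles this by building two assignments together, with a
definition by cases, and playing a pair of colorings against each other.
We observe that the difficulty can be avoided. The hypothesis $\List(X)\le\la$
already provides a good coloring with $\la$ colors, and stationarily many of the
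guessing vertices lie in one color class. No two of these are adjacent.

The second is at singular cardinals, where \cite{Usuba} quotes Shelah's singular
compactness theorem \cite{Shelah}. A direct proof of the instance needed was given
by Bowler--Carmesin--Komj\'ath--Reiher \cite{BCKR}. It builds a two-dimensional
array of closed sets by a nested recursion, interleaving their enumerations to
get continuity. We replace the array by one explicitly defined set mapping.
Closure under a set mapping commutes with unions, so continuity is automatic.

The proof in \cite{Usuba} also quotes Komj\'ath's result that $\col(X)=\om$
implies $\List(X)=\om$. To leave nothing out, we prove this as well, following
Alon \cite{Alon1,Alon2}. It uses the same two lemmas as the regular case, with
random guesses in place of diamond.

Section \ref{pre} contains these two lemmas. Section \ref{comb} treats the
regular, the singular, and the finite case in turn, and Section \ref{final}
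deduces Theorem \ref{main}. We assume only textbook facts on cardinals, stationary
sets, and finite probability spaces.

\section{Preliminaries}\label{pre}

If $\List(X)\le\la$, then every $\la$-assignment admits a good coloring, since
lists can be shrunk. Taking all lists equal, we get a good coloring $X\to\la$.

Let $\ka$ be regular uncountable, $S\subseteq\ka$ stationary, and $0<\la<\ka$.
We use $\diamondsuit(S)$ in its usual form for functions: there are
$d_\alpha:\alpha\to\la$ $(\alpha\in S)$ such that every $g:\ka\to\la$ extends some
$d_\alpha$. This comes from the form for sets by guessing the image of $g$ under a
bijection $\ka\times\la\to\ka$, which maps $\alpha\times\la$ onto $\alpha$ for club
many $\alpha$.

In the rest of this section, $X$ is a graph and $\la$ is a nonzero cardinal,
finite or infinite.

\begin{define}
\begin{enumerate}
\item A set $W\subseteq X$ is \emph{$\la$-closed} if
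$\size{\calE^x\cap W}<\la$ for all $x\in X\setminus W$.
(Such sets are called robust in \cite{BCKR}.)
\item A \emph{chain for $X$} is a continuous $\subseteq$-increasing sequence
$\seq{W_i\mid i\le\delta}$, repetitions allowed, with $W_0=\emptyset$ and
$W_\delta=X$. Its \emph{layers} are the sets $W_{i+1}\setminus W_i$ for $i<\delta$.
\end{enumerate}
\end{define}

Upper bounds for the coloring number come from the familiar concatenation
argument (cf.\ \cite{EH}).

\begin{lemma}\label{chain}
If there is a chain for $X$ whose terms are $\la$-closed and whose layers have
coloring number $\le\la$, then $\col(X)\le\la+\la$.
\end{lemma}
\begin{proof}
By continuity the layers partition $X$. Give each layer a well-ordering witnessing
that its coloring number is $\le\la$, and place the layers one after another.
A vertex of $W_{i+1}\setminus W_i$ has fewer than $\la$ neighbors in $W_i$, and
fewer than $\la$ earlier neighbors in its own layer.
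\end{proof}

Lower bounds for the list-chromatic number come from the device of disjoint lists
and their transversals, well known for complete bipartite graphs
(\cite{ERT}, \cite{Komjath}).

\begin{lemma}\label{guess}
Let $B,T\subseteq X$ be disjoint, and let $t$ be a function on $B$.
For each $x\in T$, let $N_x\subseteq\calE^x\cap B$ be a set of size $\la$ on which
$t$ is injective, and let $g_x:N_x\to\la$.
If every $g:B\to\la$ extends some $g_x$, then $\List(X)>\la$.
\end{lemma}
\begin{proof}
Define a $\la$-assignment of $B\cup T$ by
\[
F(y)=\{t(y)\}\times\la\quad(y\in B),\qquad
F(x)=\{\seq{t(y),g_x(y)}\mid y\in N_x\}\quad(x\in T).
\]
Let $f$ be a coloring from these lists. On $B$ it has the form
$f(y)=\seq{t(y),g(y)}$ for some $g:B\to\la$. Take $x\in T$ with $g_x\subseteq g$.
Then $F(x)=\{f(y)\mid y\in N_x\}$, so $x$ has the same color as one of its
neighbors.
\end{proof}

\section{Combinatorial results}\label{comb}

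We begin with regular cardinals. This is the only place where diamond is used.

\begin{prop}\label{regular}
Let $\la<\ka$ be infinite cardinals with $\ka$ regular, and assume
$\diamondsuit(S)$ for all stationary $S\subseteq\ka$.
If $X$ is a graph on $\ka$ with $\List(X)\le\la$, then club many $\alpha<\ka$ are
$\la$-closed.
\end{prop}
\begin{proof}
Suppose that the set $S$ of all $\alpha<\ka$ which are not $\la$-closed is
stationary. For $\alpha\in S$ choose a vertex $x_\alpha\ge\alpha$ and a set
$N_\alpha\subseteq\calE^{x_\alpha}\cap\alpha$ of size $\la$.
Intersecting $S$ with the club
$\{\alpha<\ka\mid x_\beta<\alpha\text{ for all }\beta\in S\cap\alpha\}$,
we may assume that the $x_\alpha$ are distinct.
Fix a good coloring $X\to\la$. As $\la<\ka$, we can shrink $S$ to a stationary set
on which the color of $x_\alpha$ is constant.
Then $T=\{x_\alpha\mid\alpha\in S\}$ spans no edge, so each $N_\alpha$ is contained
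in $B=\ka\setminus T$.

Take $d_\alpha:\alpha\to\la$ $(\alpha\in S)$ from $\diamondsuit(S)$, and put
$g_{x_\alpha}=d_\alpha\restriction N_\alpha$.
Any $g:B\to\la$, continued by $0$ on $T$, extends some $d_\alpha$, and then
$g_{x_\alpha}\subseteq g$. Lemma \ref{guess}, with $t$ the identity, gives
$\List(X)>\la$, a contradiction.
\end{proof}

Next we prove singular compactness for the coloring number.

\begin{prop}[Shelah \cite{Shelah}]\label{singular}
Let $\la<\ka$ be infinite cardinals with $\ka$ singular, and let $X$ be a graph on
$\ka$. If $\col(Y)\le\la$ for all $Y\subseteq X$ of size $<\ka$, then
$\col(X)\le\la$.
\end{prop}
\begin{proof}
Partition $X$ into sets $A_i$ $(i<\cf(\ka))$ of size $<\ka$, and put
\[
B_i=A_i\cup\{y\in X\mid\size{\calE^y\cap A_i}\ge\la\}.
\]
Then $\size{B_i}<\ka$. Otherwise, let $\mu=\size{A_i}+\la$, take
$Z\subseteq B_i\setminus A_i$ of size $\mu^+<\ka$, and take a well-ordering
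witnessing $\col(A_i\cup Z)\le\la$. Each vertex of $Z$ has at least $\la$
neighbors in $A_i$, so it is an earlier neighbor of one of them.
Hence $\size{Z}\le\size{A_i}\cdot\la\le\mu$, which is false.

So there is a well-ordering $\triangleleft_i$ of $B_i$ witnessing
$\col(B_i)\le\la$. Define
\begin{align*}
P(x)&=\{y\in\calE^x\cap B_i\mid y\mathrel{\triangleleft_i}x\}
 &&(i<\cf(\ka),\ x\in A_i),\\
H(y)&=\{x\in\calE^y\mid y\notin P(x)\}&&(y\in X).
\end{align*}
We have $\size{P(x)}<\la$ for all $x$. We also have $\size{H(y)\cap A_i}<\la$ for
all $y$ and $i$: if $y\notin B_i$, then $y$ has fewer than $\la$ neighbors in
$A_i$, and if $y\in B_i$, then $H(y)\cap A_i$ consists of
$\triangleleft_i$-earlier neighbors of $y$.
Thus $\size{H(y)}\le\nu$, where $\nu=\la+\cf(\ka)<\ka$.

Let $R(y)$ be the set of vertices reachable from $y$ in finitely many steps,
possibly none, where a step leads from a vertex $z$ to a member of $H(z)$.
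Then $\size{R(y)}\le\nu$. So the sets $W_\alpha=\bigcup_{y<\alpha}R(y)$
$(\alpha\le\ka)$ form a chain for $X$ whose layers have size $\le\nu$, and hence
coloring number $\le\la$.
If $x\notin W_\alpha$ and $y\in\calE^x\cap W_\alpha$, then $x\notin H(y)$, which
means $y\in P(x)$. Therefore each $W_\alpha$ is $\la$-closed, and Lemma
\ref{chain} applies.
\end{proof}

It remains to see that a finite list-chromatic number forces a finite coloring
number. The first half is a qualitative form of a theorem of Alon, and the two
rounds of random choices in the proof are his.

\begin{lemma}[Alon \cite{Alon1,Alon2}]\label{alon}
For each integer $k\ge1$ there is $d<\om$ such that every nonempty finite graph
$Y$ with $\List(Y)\le k$ has a vertex of degree $\le d$.
\end{lemma}
\begin{proof}
Put $q=1-k^{-k}$. Choose an integer $r\ge1$ with $kq^r<1$, then a small $p>0$, and
then a large $d$, so that
\[
(r+1)kp+k(1-p)^d<1.
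\]
Suppose all degrees in $Y$ exceed $d$. Independently for each vertex $y$, choose
at most one label $t(y)<k$, each label having probability $p$.
Let $B$ be the set of labeled vertices, and $T$ the set of unlabeled vertices which
have neighbors of all $k$ labels. For each vertex $x$,
\[
\Pr(x\in T)\ge 1-kp-k(1-p)^d>rkp=r\Pr(x\in B).
\]
By linearity of expectation we can fix an outcome with $\size{T}>r\size{B}$.
Then $T$ is nonempty, and hence so is $B$.

For $x\in T$, let $N_x$ consist of one neighbor of each label, and choose the
functions $g_x:N_x\to k$ uniformly and independently. The probability that some
$g:B\to k$ extends no $g_x$ is at most
$k^{\size{B}}q^{\size{T}}\le(kq^r)^{\size{B}}<1$.
So Lemma \ref{guess} applies to some choice of the $g_x$, and $\List(Y)>k$.
\end{proof}

The second half is due, with a better constant, to Erd\H{o}s and Hajnal.
For the proof we borrow the idea of self-sufficient sets from Hrushovski's
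amalgamation constructions \cite{Hrushovski}.

\begin{lemma}[Erd\H{o}s--Hajnal \cite{EH}]\label{finite}
Let $d<\om$. If every nonempty finite subgraph of $X$ has a vertex of degree
$\le d$, then $\col(X)\le 2d+2$.
\end{lemma}
\begin{proof}
Let $A\subseteq X$ be finite. Deleting vertices of degree $\le d$ one at a time
shows that $A$ spans at most $d\size{A}$ edges, and the reverse order shows
$\col(A)\le d+1$.

For $W\subseteq X$ and finite $A\subseteq X\setminus W$, let $e(A/W)$ be the number
of edges of $W\cup A$ that meet $A$. Call $W$ \emph{self-sufficient} if
$e(A/W)\le d\size{A}$ for all such $A$. The empty set is self-sufficient. So is any
increasing union of self-sufficient sets, because a failure is witnessed by
finitely many edges.

Given a self-sufficient $W\ne X$, choose a nonempty finite
$A\subseteq X\setminus W$ minimizing the natural number $d\size{A}-e(A/W)$.
For every finite $A'\subseteq X\setminus(W\cup A)$, minimality gives
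\[
e(A'/(W\cup A))=e((A\cup A')/W)-e(A/W)\le d\size{A'},
\]
so $W\cup A$ is self-sufficient. By recursion we get a chain for $X$ with
self-sufficient terms and finite layers. Testing on singletons shows that
self-sufficient sets are $(d+1)$-closed. Now apply Lemma \ref{chain} with
$\la=d+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\col(X)$ be infinite and put $\la=\List(X)$.
By Lemmas \ref{alon} and \ref{finite}, $\la$ is infinite.
We must show $\col(X)\le\la$.

If this fails, take $Y\subseteq X$ of least size $\ka$ with $\col(Y)>\la$, and
identify its vertex set with $\ka$. Then $\ka>\la$, and $\ka$ is regular by
Proposition \ref{singular}. Proposition \ref{regular} gives a club
$C\subseteq\ka$ whose members are $\la$-closed in $Y$.
The increasing enumeration of $C\cup\{0,\ka\}$ is a chain for $Y$ with
$\la$-closed terms. Its layers have size $<\ka$, hence coloring number $\le\la$.
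By Lemma \ref{chain}, $\col(Y)\le\la$, a contradiction.
\end{proof}

\begin{remark}
The local versions \cite[Proposition 3.1 and Corollary 3.2]{Usuba} assume
$\diamondsuit(S)$ only for stationary sets contained in $\Cof(\cf(\la))$, the class
of ordinals of cofinality $\cf(\la)$. Our argument gives these too.
At the start of the proof of Proposition \ref{regular}, choose each $N_\alpha$ of
order type $\la$. If $\sup N_\alpha=\alpha$ for stationarily many $\alpha\in S$,
these $\alpha$ have cofinality $\cf(\la)$. If not, Fodor's lemma gives
$\gamma<\ka$ with $N_\alpha\subseteq\gamma$ for unboundedly many $\alpha\in S$, and
then $S\supseteq\ka\setminus\gamma$. In both cases $S\cap\Cof(\cf(\la))$ is
stationary, and we continue the proof with this set in place of $S$.
\end{remark}

\end{document}
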